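\documentclass[reqno,12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\title[The density of the limit aggregate]
{One-dimensional long-range diffusion-limited aggregation -- \\
Short proofs for the density of the limit aggregate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of Amir's two theorems on the limit
aggregate $A_\infty$ of long-range diffusion-limited aggregation on $\Z$.
If the steps of the walk have a finite third moment then $A_\infty$ has a
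positive deterministic density. If their tail is of order $n^{-\alpha}$
with $2<\alpha<3$ then $A_\infty$ has $n^{(\alpha-1)/2+o(1)}$ points in
$[-n,n]$. Tanaka's formula lets us replace a walk from infinity by a walk
started at a random offset from the tip of the aggregate. The first
theorem then comes from the ergodic theorem, and the second from a maximum
principle.
\end{abstract}

\maketitle

\section{Introduction}

Amir, Angel, Benjamini and Kozma \cite{AABK} introduced a version on $\Z$
of the diffusion-limited aggregation (DLA) of Witten and Sander
\cite{WS81}. Particles arrive from infinity one at a time, each following
a symmetric random walk with step $\xi$. A particle runs until it lands on
an occupied site, and the site it has just left becomes occupied.
Beginning with $A_0=\{0\}$, this produces increasing sets $A_n$ with $n+1$
points; the exact definition is in Section~\ref{s:paths}. Even among walks
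of finite variance, the growth of the diameter $D_n=\max A_n-\min A_n$
depends on the tail of $\xi$:

\begin{thm}[part of \cite{AABK}, Theorem 1]\label{T:AABK}
Let $\P(|\xi|=k)\sim ck^{-1-\alpha}$. Almost surely $D_n=O(n)$ if
$\alpha>3$, and $D_n=n^{2/(\alpha-1)+o(1)}$ if $2<\alpha\le3$.
\end{thm}

This does not determine the size of the limit aggregate
$A_\infty=\bigcup_nA_n$, since late particles might fill the holes left by
early ones. Amir \cite{A} settled the question in the two theorems below,
and our purpose is to give simpler proofs of both.

\begin{thm}\label{T:pos}
Suppose $\E|\xi|^3<\infty$. There is a constant $B>0$ such that almost
surely
\[
\lim_{m_1,m_2\to\infty}\frac{|A_\infty\cap[-m_1,m_2]|}{m_1+m_2}
=\lim_{n\to\infty}\frac n{D_n}=B.
\]
\end{thm}

\begin{thm}\label{T:zero}
Suppose $c_1n^{-\alpha}\le\P(\xi\ge n)\le c_2n^{-\alpha}$ for all $n\ge1$,
where $2<\alpha<3$ and $c_1,c_2>0$. Then almost surely
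\[
|A_\infty\cap[-n,n]|=n^{\frac{\alpha-1}2+o(1)},
\]
and so $A_\infty$ has density zero.
\end{thm}

Theorem~\ref{T:pos} is slightly stronger than \cite[Theorem 2]{A}, which
assumes $\P(\xi>t)\le Ct^{-\alpha}$ for some $\alpha>3$.
Theorem~\ref{T:zero} is \cite[Theorem 3]{A}.

The proofs in \cite{A} rest on the hitting estimates and the diameter
theorems of \cite{AABK}, and on overshoot estimates for the ladder process
of the walk. We need none of these. Their place is taken by
Lemma~\ref{L:basic}, which is little more than the Doob decomposition of
the positive part of the walk (Tanaka's formula). Apart from textbook
probability, we quote only the existence of the limit that defines the
model.

For Theorem~\ref{T:pos} we keep Amir's idea of looking for renewal times,
after which the particles from $+\infty$ never see the old aggregate. We
drive the process by i.i.d.\ paths whose law does not involve the
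aggregate. Two points of the aggregate, used as barriers, then show that
renewal times exist, and Birkhoff's theorem gives the density. No
independence or moment bound for the renewal intervals is required. This
way of using renewal times is Borovkov's method of renovating events; see
Foss and Konstantopoulos \cite{FK}.

For Theorem~\ref{T:zero} we keep Amir's observation that the aggregate has
no large gaps on a logarithmic scale, and that this shields its center. If
the aggregate extends to distance $r$ on both sides, an induction over
scales in \cite{A} bounds the probability of entering $[-L,L]$ by
$CL^{1+\eps}r^{1-\alpha}$. The bound $CL/r$ is enough for the theorem, and
we obtain it by examining a single point: the one where the Green function
from infinity is largest relative to a parabola. The growth estimates that
we need are proved directly.

We do not consider walks of infinite variance, or the other topics of
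\cite{A}, namely the absence of renewals for $2<\alpha<3$ and the
aggregation tree. Results of \cite{AABK} and \cite{A} are numbered as in
the arXiv versions.

\section{Preliminaries and notation}

Throughout, $R=(R_t)_{t\ge0}$ is a symmetric random walk on $\Z$ whose
step $\xi$ has variance $\sigma^2<\infty$. As in \cite{AABK,A} it is
aperiodic, in the sense that it can reach every site. Such a walk is
recurrent. We write $\P_x$ for its law from $x$, $p_{x,y}$ for its
transition probabilities, $p(x,A)=\sum_{a\in A}p_{x,a}$, and $d(x,A)$ for
the distance from $x$ to $A$. The constants $c,C>0$ depend only on the
walk and may change between occurrences, and $X\lesssim Y$ means
$X\le CY$.

The letter $A$ always denotes a finite nonempty subset of $\Z$. Let
$T_A=\min\{t\ge0:R_t\in A\}$, where time $0$ is allowed, and let
\[
G_A(x,y)=\E_x\#\{t<T_A:R_t=y\}.
\]
This function is symmetric, vanishes if $x$ or $y$ is in $A$, and
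satisfies $G_A(x,y)\le G_A(y,y)$. The limits
\[
g_A^\pm(x)=\lim_{y\to\pm\infty}G_A(y,x)
\]
exist by \cite[T30.1]{S76}, and we put $g_A=\frac12(g_A^++g_A^-)$.

Let $\kappa=2/\sigma^2$ and $\varphi(y)=\kappa\,\E(\xi-|y|)^+$ for
$y\in\Z$. Since $\sum_y(k-|y|)^+=k^2$ for integers $k\ge0$, we have
$\sum_y\varphi(y)=\kappa\,\E(\xi^+)^2=1$. (This law is a lattice form of
the centered equilibrium distribution of \cite{PR}.) Let $Z$ have law
$\varphi$, and let $\eta(k)=\E[\xi^2;|\xi|>k]$. The same summation,
restricted to $|y|>k$, gives the first of the relations
\begin{equation}\label{e:tail}
\P(|Z|>k)\lesssim\eta(k),\qquad\sum_{k\ge0}\eta(k)=\E|\xi|^3.
\end{equation}
Finally let $\Delta f(x)=\E f(x+\xi)-f(x)$. The symmetry of $\xi$ gives
$\E(x+\xi)^+-x^+=\E(\xi-|x|)^+$, and therefore Tanaka's formula:
\begin{equation}\label{e:tanaka}
\Delta f(x)=\varphi(x-b)\quad\text{for }f(x)=\kappa(x-b)^+
\text{ and for }f(x)=\kappa(b-x)^+.
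\end{equation}

The next lemma contains the potential theory that we use. Its first part
is standard. For other formulas for $g_A^\pm$, and for exact asymptotics
of escape probabilities when $A$ is fixed, see Uchiyama \cite{U}.

\begin{lemma}\label{L:basic}
The following statements and their mirror images hold for all $A$ and all
$x,y\in\Z$.
\begin{enumerate}
\item\label{i:green} $G_A(x,y)\lesssim\min(d(x,A),d(y,A))$. In particular
$g_A^\pm(x)\lesssim d(x,A)$.
\item\label{i:barrier} If $b\in A$ and $k>0$ then
\[
\P_x(R_t\le b-k\text{ for some }t\le T_A)
\lesssim\frac{(b-x)^++\E\min(|Z|,d(x,A))}k.
\]
\item\label{i:formula} If $M=\max A$ then
\[
g_A^+(x)=\kappa(x-M)^++\E\,G_A(M+Z,x).
\]
In particular $\Delta g_A^+=0$ outside $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{i:green}) Let $h(j)=G_{\{0\}}(j,j)<\infty$. Splitting the visits to
$j\ge2$ at the first visit to $1$ gives
$h(j)\le G_{\{1\}}(j,j)+G_{\{0\}}(1,j)\le h(j-1)+h(1)$. Hence
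$G_A(x,y)\le G_A(y,y)\le h(d(y,A))\le h(1)\,d(y,A)$, and we may exchange
$x$ and $y$.

(\ref{i:barrier}) For every $b\in\Z$,
\begin{equation}\label{e:comp}
\E_x\sum_{t<T_A}\varphi(R_t-b)=\E\,G_A(b+Z,x)\le G_A(x,x)<\infty.
\end{equation}
When $b\in A$, part (\ref{i:green}) bounds this expectation by
$C\,\E\min(|Z|,d(x,A))$. So by \eqref{e:tanaka}, $(b-R_{t\wedge T_A})^+$
is a nonnegative submartingale with mean at most
$(b-x)^++C\,\E\min(|Z|,d(x,A))$. Apply Doob's maximal inequality.

(\ref{i:formula}) For $z>M$ the function
$f(x)=\kappa(x-M)^+-\kappa(x-z)^+$ is bounded and vanishes on $A$.
Optional stopping at $T_A$, with \eqref{e:tanaka} and \eqref{e:comp},
gives
\[
0=f(x)+\E\,G_A(M+Z,x)-\E\,G_A(z+Z,x).
\]
The formula follows by bounded convergence as $z\to\infty$. Outside $A$,
the operator $\Delta$ sends its two terms to $\varphi(x-M)$ and
$-\varphi(x-M)$.
\end{proof}

\subsection{DLA driven by independent paths}\label{s:paths}

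A walk from $y$ makes its first entrance to $A$ by a step from $x$ with
probability $G_A(y,x)p(x,A)$. Sending $y$ to $+\infty$ or $-\infty$ with
equal probabilities gives the process of \cite{AABK,A}.

\begin{defn}
The \textbf{DLA process} is the Markov chain $A_n=\{a_0,\dots,a_n\}$ with
$a_0=0$ and
\[
\P(a_{n+1}=x\mid A_0,\dots,A_n)=g_{A_n}(x)\,p(x,A_n).
\]
We write $M_n=\max A_n$.
\end{defn}

We now build this chain from i.i.d.\ data. Define a random path
$\omega=(\omega(t))_{t\ge-1}$ as follows. Its first step has the law
\[
\P\big(\omega(-1)=x,\ \omega(0)=y\big)=
\begin{cases}
\kappa|x|\,p_{x,y}&\text{if }x>0\ge y\text{ or }x<0<y,\\
0&\text{otherwise.}
\end{cases}
\]
The sum over $x$ is $\varphi(y)$, so this is a probability law and
$\omega(0)$ is distributed as $Z$. From time $0$ on, $\omega$ moves as the
walk $R$. For a set $A$ with maximum $M$, put
\[
T=\min\{t\ge0:M+\omega(t)\in A\},\qquad a(A,\omega)=M+\omega(T-1).
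\]
Separating the cases $T=0$ and $T>0$, we get from
Lemma~\ref{L:basic}(\ref{i:formula})
\[
\P(a(A,\omega)=x)=\kappa(x-M)^+p(x,A)+\E\,G_A(M+Z,x)\,p(x,A)
=g_A^+(x)\,p(x,A).
\]
Take independent copies $\omega_n$ of $\omega$ and independent fair signs
$\eps_n$, for all $n\in\Z$. We realize the DLA process by setting, for
$n\ge1$,
\[
a_n=a(A_{n-1},\omega_n)\ \text{ if }\eps_n=+,\qquad
a_n=-a(-A_{n-1},\omega_n)\ \text{ if }\eps_n=-.
\]

Two facts about the maximum will serve in both theorems. First, call $n$
an \textbf{advance} if $\eps_n=+$ and $\omega_n(0)=0$. Advances occur
independently with probability $\varphi(0)/2>0$, and $a_n>M_{n-1}$ at each
of them. Second, the mean increase of $M=\max A$ caused by a particle from
either side is
\begin{equation}\label{e:drift}
\sum_{x>M}(x-M)\,g_A^\pm(x)\,p(x,A)
\lesssim\sum_{a\in A}\sum_{x>M}(x-a)^2p_{a,x}
\le\sum_{a\in A}\eta(M-a),
\end{equation}
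by Lemma~\ref{L:basic}(\ref{i:green}).

\section{The density of the limit aggregate}

\subsection{Walks with finite third moment}

In this subsection $\E|\xi|^3<\infty$. By \eqref{e:tail}, $\eta$ is
summable and $\E|Z|<\infty$.

Say that $\omega$ \textbf{crosses} $A$ if $\max A+\omega(t)<0$ for some
$0\le t\le T$. If $0\in A$ and $\omega$ does not cross $A$, then
$a(A,\omega)>0$. We define renewal times by restarting the process from a
single point, with the particles from $+\infty$ only.

\begin{defn}
For $k\in\Z$ let $U^k_k=\{0\}$. For $n>k$ let
$U^k_n=U^k_{n-1}\cup\{a(U^k_{n-1},\omega_n)\}$ if $\eps_n=+$, and
$U^k_n=U^k_{n-1}$ otherwise. We call $k$ a \textbf{renewal time} if there
is no $n>k$ such that $\eps_n=+$ and $\omega_n$ crosses $U^k_{n-1}$.
\end{defn}

\begin{prop}\label{P:renewal}
With positive probability $0$ is a renewal time. Moreover, almost surely
$a_n$ has sign $\eps_n$ for all large $n$.
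\end{prop}

Both claims follow from one estimate. For $l\ge1$, let $q_l$ be the
supremum of $\P(\omega\text{ crosses }A)$ over all $A$ with at least $l$
nonnegative points.

\begin{lemma}\label{L:cross}
We have $q_l<1$ for all $l$, and $\sum_lq_l<\infty$.
\end{lemma}

\begin{proof}
A path with $\omega(0)=0$ stops at once, so $q_l\le1-\varphi(0)$. For
summability it suffices to show that $q_l\lesssim k^{-2}+\eta(k)$ whenever
$k\ge1$ and $l>3k$.

Let $M$ be the largest point of $A$ and $b$ its $(2k+1)$-st largest point,
so that $k\le b\le M-2k$. Write $R_t=M+\omega(t)$ and
$\tau=\min\{t\ge0:R_t\le M-k\}$. A crossing requires $\tau\le T$. By
Lemma~\ref{L:basic}(\ref{i:barrier}) at the point $M$, averaged over
$R_0$, this has probability at most $C\,\E|Z|/k$. If $R_\tau>M-2k$, then
by the same bound at the point $b$, the conditional probability of going
on to cross is at most $C/k$. Such crossings therefore have probability at
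most $C/k^2$.

It remains to bound $\P(\tau\le T,\ R_\tau\le M-2k)$. On this event either
$\omega(0)\le-2k$, or the walk jumps to $(-\infty,M-2k]$ from a site $M+z$
with $z>-k$, visited before time $T$. The expected number of such visits
to $M+z$ is at most $C|z|$, by Lemma~\ref{L:basic}(\ref{i:green}). Putting
$j=z+2k\ge|z|$, we bound the probability by
\[
\P(|Z|>k)+C\sum_{j>k}j\,\P(\xi\ge j)\lesssim\eta(k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:renewal}]
As long as there has been no crossing, the $l$-th particle added to $U^0$
finds $l$ nonnegative points. So $0$ is a renewal time with probability at
least $\prod_l(1-q_l)>0$.

By the law of large numbers for advances, almost surely $A_{n-1}$ has at
least $cn$ nonnegative points for all large $n$. The probability that it
has that many and is crossed by $\omega_n$ is at most
$q_{\lceil cn\rceil}$, which is summable. By Borel--Cantelli, $a_n>0$ for
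all large $n$ with $\eps_n=+$. The other sign is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pos}]
A renewal time $k$ has the following property.
\begin{itemize}
\item[$(*)$] Start at time $k$ with any finite set, with maximum $M$. At
each time $n>k$, add a particle using $\omega_n$ if $\eps_n=+$, and add
nothing or an arbitrary point below $M$ if $\eps_n=-$. Then the part of
the set in $[M,\infty)$ at each time $n\ge k$ is $M+U^k_n$.
\end{itemize}
Indeed, suppose this holds at time $n-1$ and $\eps_n=+$. The new particle
follows the translate by $M$ of the path used for $U^k_n$. That translate
stays in $[M,\infty)$ until it hits $M+U^k_{n-1}$, so the points below $M$
do not affect it.

By Proposition~\ref{P:renewal} and the ergodic theorem for the i.i.d.\
sequence $(\eps_n,\omega_n)_{n\in\Z}$, the renewal times almost surely
have a positive density on both half-lines. If $k<n$ is a renewal time,
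then $(*)$ applied to $U^j_k$ shows that $\max U^j_n-\max U^j_{n-1}$ is
the same for all $j\le k$. Thus
\[
X_n=\lim_{j\to-\infty}\big(\max U^j_n-\max U^j_{n-1}\big)
\]
exists, and equals $\max U^k_n-\max U^k_{n-1}$ for every renewal time
$k<n$. The sequence $(X_n)$ is a shift-equivariant function of an i.i.d.\
sequence, so it is stationary and ergodic. Its mean $v$ is positive, since
$X_n\ge1$ at advances. By \eqref{e:drift} and Fatou's lemma,
$v\lesssim\sum_{i\ge0}\eta(i)<\infty$.

Now let $k$ be a renewal time so large that $a_n$ has sign $\eps_n$ for
all $n>k$. Then $(*)$ applies to the DLA process from time $k$ on. Hence
$M_n-M_{n-1}=X_n$ for all $n>k$, and $M_n/n\to v$ by the ergodic theorem.
By symmetry $D_n/n\to2v$.

Property $(*)$ also shows that no point of $[0,M_k]$ is added after time
$k$. Therefore, as $k\to\infty$ along renewal times,
\[
|A_\infty\cap[0,M_k]|=\#\{1\le n\le k:\eps_n=+\}+O(1)
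\sim\frac k2\sim\frac{M_k}{2v}.
\]
The ratio of consecutive renewal times tends to $1$, so monotonicity gives
$|A_\infty\cap[0,m]|\sim m/(2v)$ as $m\to\infty$. The same holds for
$[-m,0]$, and the theorem follows with $B=1/(2v)$.
\end{proof}

\subsection{Walks with $2<\alpha<3$}

We now assume the hypothesis of Theorem~\ref{T:zero} and set
$\beta=2/(\alpha-1)\in(1,2)$. The tail bound and \eqref{e:tail} give
\begin{equation}\label{e:tail23}
\eta(k)\lesssim(1+k)^{2-\alpha},\qquad
\E\min(|Z|,k)\lesssim k^{3-\alpha}.
\end{equation}

We begin with the growth rate. The exponent, and the use of one long jump
for the lower bound, are from \cite[Section 5]{AABK}. We prove a version
for moments, in which the upper bound follows quickly from the lower one.

\begin{lemma}\label{L:growth}
For all $j,k,n\ge0$,
\[
\E\frac1{1+M_{k+j}-M_k}\lesssim(1+j)^{-\beta}
\qquad\text{and}\qquad\E M_n\lesssim n^\beta.
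\]
Consequently $M_n=n^{\beta+o(1)}$ almost surely.
\end{lemma}

\begin{proof}
Fix integers $j,t\ge1$. Except with probability $e^{-cj}$, there are at
least $cj$ advances in $(k,k+j]$. Suppose this happens, $n\ge k+j$, and
$M_n-M_k<t$. Then $A_n$ has at least $cj$ points within distance $t$ of
$M_n$. By Lemma~\ref{L:basic}(\ref{i:formula}), $g_{A_n}\ge\kappa t/2$ on
$[M_n+t,\infty)$. So the conditional probability that $a_{n+1}\ge M_n+t$
is at least $cjt\,\P(\xi\ge2t)\ge cjt^{1-\alpha}$. Using this for $j$
successive values of $n$, we find that $V=1+M_{k+2j}-M_k$ satisfies
\[
\P(V\le t)\le e^{-cj}+\exp\big(-c(j^\beta/t)^{\alpha-1}\big)
\lesssim e^{-cj}+\min(1,t^2j^{-2\beta}).
\]
Hence
\[
\E\frac1V=\sum_{t\ge1}\frac{\P(V\le t)}{t(t+1)}
\lesssim e^{-cj}+\sum_{t\ge1}\min(t^{-2},j^{-2\beta})\lesssim j^{-\beta}.
\]
Since $M_n$ is nondecreasing, this proves the first bound.

For the second, combine \eqref{e:drift} and \eqref{e:tail23} with
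$a_k\le M_k$. Then use Jensen's inequality and the first bound, noting
that $0<\alpha-2<1$ and $\beta(\alpha-2)=2-\beta$:
\[
\E(M_{n+1}-M_n)\lesssim\sum_{k=0}^n\E(1+M_n-M_k)^{2-\alpha}
\lesssim\sum_{j=0}^n(1+j)^{\beta-2}\lesssim(1+n)^{\beta-1}.
\]
Summing gives $\E M_n\lesssim n^\beta$. For $\delta>0$, Markov's
inequality now shows that $1+M_n$ lies outside
$[n^{\beta-\delta},n^{\beta+\delta}]$ with probability at most
$Cn^{-\delta}$. Borel--Cantelli along powers of $2$ and monotonicity give
the last claim.
\end{proof}

The geometric condition that we need is a variant of the $\eps$-density of
\cite{A}. Put $\theta=\alpha/2$, so that $\theta>1$ and
$\theta(4-\alpha)<2$.

\begin{defn}
For $A$ containing $0$, let $r(A)=\min(\max A,-\min A)$. We say that $A$
is \textbf{dense beyond $L$} if it meets both $(s,s^\theta]$ and
$[-s^\theta,-s)$ whenever $L\le s<r(A)$.
\end{defn}

\begin{lemma}\label{L:shield}
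For all large enough integers $L$, and all $A\ni0$ that are dense beyond
$L$,
\[
\sum_{|z|\le L}g_A(z)\,p(z,A)\lesssim\frac L{1+r(A)}.
\]
\end{lemma}

\begin{proof}
The left side is a probability, so we may assume that $r=r(A)>2L$. Let
$A'=A\setminus[-2L,2L]$ and $g=g_{A'}$, and define
\[
\Lambda=\max_{y\in\Z}\frac{g(y)}{\max(|y|,2L)^2}.
\]
By Lemma~\ref{L:basic}, $g$ is not identically zero and grows at most
linearly. So $\Lambda$ is positive and is attained at some $x$. Put
$s=\max(|x|,2L)$. We claim that $s\ge r$.

Suppose not, and let $S=s^\theta$. Then $A'$ has a point in $(x,S]$ and a
point in $[-S,x)$. Run the walk from $x$ until the first time $\tau$ at
which it hits $A'$ or leaves $[-2S,2S]$. The function $g$ vanishes on
$A'$, is harmonic elsewhere, and is bounded on $[-2S,2S]$. Hence
\begin{equation}\label{e:max}
\Lambda s^2=g(x)=\E_x\,g(R_\tau)
\le\Lambda\,\E_x\big[R_\tau^2;\ |R_\tau|>2S\big].
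\end{equation}
To leave $[-2S,2S]$ the walk must get a distance $S$ past one of the two
points. As $d(x,A')\le2S$, Lemma~\ref{L:basic}(\ref{i:barrier}) and
\eqref{e:tail23} give $\P_x(|R_\tau|>2S)\lesssim S^{2-\alpha}$. If
$|R_\tau|>4S$, then the last step has length at least $|R_\tau|/2>2S$.
Summing over the site $z$ from which that step is made, and using
$G_{A'}(x,z)\lesssim S$, we get
\[
\E_x\big[R_\tau^2;\ |R_\tau|>2S\big]
\le16S^2\,\P_x(|R_\tau|>2S)+4\eta(2S)\sum_{|z|\le2S}G_{A'}(x,z)
\lesssim S^{4-\alpha}.
\]
So \eqref{e:max} gives $s^2\lesssim s^{\theta(4-\alpha)}$. This is false
for $s\ge2L$ when $L$ is large, and the claim is proved.

Thus $|x|\ge r$. Since $A'$ contains $r$ or $-r$, we have
$g(x)\lesssim d(x,A')\le2|x|$, and so $\Lambda\lesssim1/r$. In particular
$g\lesssim L^2/r$ on $[-2L,2L]$.

By Kolmogorov's inequality, a walk that enters $[-L,L]$ then stays in
$[-2L,2L]$, where it cannot hit $A'$, for an expected time of at least
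$cL^2$. Hence for every $y$,
\[
\sum_{|z|\le L}G_A(y,z)\,p(z,A)\le\P_y(T_{[-L,L]}<T_{A'})
\lesssim L^{-2}\sum_{|z|\le2L}G_{A'}(y,z).
\]
Let $y\to\pm\infty$ and average. The right side becomes
$L^{-2}\sum_{|z|\le2L}g(z)\lesssim L/r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:zero}]
Write $N(L)=|A_\infty\cap[-L,L]|$. By Lemma~\ref{L:growth} and symmetry,
almost surely the $n+1$ points of $A_n$ lie within $n^{\beta+o(1)}$ of the
origin. So $N(L)\ge L^{1/\beta-o(1)}$.

The same lemma gives a random $i_0$ such that $M_{i+1}\le M_i^\theta$ for
$i\ge i_0$. If $M_{i_0}\le s<M_n$ and $i$ is the last index with
$M_i\le s$, then $M_{i+1}\in A_n\cap(s,s^\theta]$. The negative side is
symmetric. So almost surely there is an $L_0$ such that every $A_n$ is
dense beyond $L_0$. For $L\ge L_0$ we then have $N(L)=1+N^*(L)$, where
\[
N^*(L)=\#\{n\ge0:A_n\text{ is dense beyond }L\text{ and }|a_{n+1}|\le L\}.
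\]
By Lemma~\ref{L:growth} and symmetry,
$\E(1+r(A_n))^{-1}\le2\,\E(1+M_n)^{-1}\lesssim(1+n)^{-\beta}$. Since
$\beta>1$, Lemma~\ref{L:shield} gives, for large $L$,
\[
\E N^*(L)\lesssim\sum_{n\ge0}\min\big(1,L(1+n)^{-\beta}\big)
\lesssim L^{1/\beta}.
\]
By Markov's inequality and Borel--Cantelli, almost surely
$N(L)\le L^{1/\beta+o(1)}$ along powers of $2$. As $N$ is nondecreasing,
this holds along all $L$. Finally $1/\beta=(\alpha-1)/2<1$.
\end{proof}

\begin{rem*}
The proof also gives the exact order of $N(L)$ in probability. We have
$\P(N(L)>1+KL^{1/\beta})\le C/K+\P(L_0>L)$ for large $L$, and
$\P(N(L)\le n)\le\P(D_n>L)\lesssim n^\beta/L$. So both
$N(L)/L^{(\alpha-1)/2}$ and its reciprocal are tight.
\end{rem*}

\end{document}
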